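\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\bs}{\mathbf}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{From Two Determinant Averages to the Asymptotic Rate of Opportunistic Interference Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Perlaza, Fawaz, Lasaulce and Debbah determined the large-system rate of a secondary MIMO link that aligns its interference with the unused spatial directions of a primary link. We give a short, self-contained proof of their result. The rate is a difference of two log-determinants. For each determinant, we bound its mean and the mean of its reciprocal by direct computation. Both bounds are governed by the minimum of the same function of one positive variable, so Markov's inequality gives almost sure convergence. The fixed-point equation for the Stieltjes transform is the first-order condition at this minimum. No limit theorem for random matrices is quoted, and no resolvent estimate or concentration inequality is needed. The argument also removes the compact support assumption.
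\end{abstract}

\section{Introduction}

A MIMO transmitter that water-fills its power \cite{Telatar} often leaves its weakest spatial directions idle. In opportunistic interference alignment (OIA), a secondary transmitter confines its interference to the idle directions and so costs the primary link nothing. The main theorem of Perlaza, Fawaz, Lasaulce and Debbah \cite[Prop.~5]{PFLD} gives the almost sure limit of the secondary rate per antenna as the arrays grow. The limit is an integral of two Stieltjes transforms, each characterized by a fixed-point equation.

The proof in \cite{PFLD} applies the Silverstein--Bai theorem \cite{SB} twice and also uses the $S$-transform of free probability. One can shorten it by stacking the two channels seen by the secondary receiver and quoting the weighted Mar\v{c}enko--Pastur theorem \cite{MP,SB}, but the difficulty then sits in the quotation. The usual proofs of such theorems count moments or analyze a resolvent \cite{FKi}. Yaskov's short proof \cite{Yaskov}, written for equal weights and very general column distributions, combines martingale concentration, rank-one perturbation bounds, concentration of quadratic forms and a passage to the limit in an approximate equation. For Gaussian matrices, integration by parts and variance bounds can replace these tools \cite{Pastur,HKLNP}.

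In this paper we work directly with the determinant $D$ that appears in the rate. In dimension $n$, we show that $\E D\leq e^{nv+O(\ln n)}$ and $\E D^{-1}\leq e^{-nv+O(\ln n)}$ for one explicit number $v$. The first bound prevents $D$ from being too large and the second prevents it from being too small. Thus concentration and the value of the limit come from the same computation.

The averages themselves are well known. Reading a spectrum off an averaged determinant is an old idea in physics \cite{Berezin,FK}, and expected characteristic polynomials underlie finite free probability \cite{MSS}. Akemann, Checinski and Kieburg \cite{ACK} compute the averages of a characteristic polynomial and of its reciprocal for sums of two Wishart matrices. The closest argument to ours is that of Chen, Goldsmith and Eldar \cite{CGE}, who estimate MIMO mutual information through $\ln\E D$ and control the error by concentration of the spectral measure. Our contribution is to replace that concentration theorem by the bound on $\E D^{-1}$ and to derive the whole of \cite[Prop.~5]{PFLD} from the two bounds. The resulting closed form is the classical Shannon transform formula \cite{TV}. Kargin \cite{Kargin} gives a related variational formula for determinants of matrix semicircular elements.

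Sec.~\ref{SecModel} recalls the model. Sec.~\ref{SecAsym} states the two bounds and the theorem, and Sec.~\ref{SecConc} concludes. The proof occupies Appendices \ref{AppLemma} and \ref{AppProp}. Appendix \ref{AppAdapt} is a supplement on channel-dependent power allocations, and the proof does not rely on it.

\section{System Model}\label{SecModel}

\emph{Notations.} We write $|\bs A|$ for the determinant of $\bs A$ and $F_{\bs A}$ for its empirical eigenvalue distribution. A standard vector has i.i.d.\ $\mathcal{CN}(0,1)$ entries. The Stieltjes transform of a distribution $F$ on $[0,\infty)$ is $G(z)=\int(\lambda-z)^{-1}\dd F(\lambda)$, for $z\in\mathbb C\setminus[0,\infty)$.

Link $1$ is primary and link $2$ is secondary. Transmitter $j$ has $M_j$ antennas and receiver $i$ has $N_i$. The channels $\bs H_{ij}\in\mathbb C^{N_i\times M_j}$ are independent, with i.i.d.\ $\mathcal{CN}(0,1/M_j)$ entries. Transmitter $j$ uses a precoder $\bs V_j$ and a diagonal power allocation $\bs P_j\succeq0$, subject to
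\begin{equation}\label{EqPower}
\bs A_j\triangleq\bs V_j\bs P_j\bs V_j^H,\qquad \mathrm{Trace}(\bs A_j)\leq M_j\,p_{j,\max}.
\end{equation}
The primary transmitter takes for $\bs V_1$ the unitary matrix of right singular vectors of $\bs H_{11}$ and obtains $\bs P_1$ by water-filling. Under OIA, the columns of $\bs V_2$ are an orthonormal basis of the inputs that $\bs H_{12}$ maps orthogonally to the active left singular vectors of $\bs H_{11}$. Both precoders are therefore built from $\bs H_{11}$ and $\bs H_{12}$.

Put $n=N_2$ and
\[
\bs M_j=\bs H_{2j}\bs A_j\bs H_{2j}^H,\qquad \bs M=\bs M_1+\bs M_2 .
\]
The secondary receiver has noise variance $\sigma_2^2>0$ and whitens the primary interference. Its rate per antenna is
\begin{equation}\label{EqRate}
\bar R_2=\frac1n\log_2\left|\Id_n+(\sigma_2^2\Id_n+\bs M_1)^{-1}\bs M_2\right|
=\frac{\ln|\sigma_2^2\Id_n+\bs M|-\ln|\sigma_2^2\Id_n+\bs M_1|}{n\ln2}.
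\end{equation}

We take $(\bs A_1,\bs A_2)$ to be independent of $(\bs H_{21},\bs H_{22})$, as it is under uniform power allocation. The proof in \cite{PFLD} uses this independence implicitly. Appendix \ref{AppAdapt} shows that the theorem remains true even if the diagonal matrix $\bs P_2$ is chosen after seeing all the channels.

\section{Asymptotic Performance of the Secondary Link}\label{SecAsym}

\begin{definition}[Large-array regime]\label{DefRegime}
There is one system for each $n=N_2$, and $M_j/N_i\to\alpha_{ij}\in(0,\infty)$ as $n\to\infty$.
\end{definition}

\subsection{Averages of the Determinant and of Its Reciprocal}

Let $\ell$ be a nondecreasing function with $0\leq\ell(u)\leq Cu$ for $u\geq0$. For $s>0$, define
\begin{equation}\label{EqPsi}
\Psi_\ell(s)\triangleq\inf_{u>0}\ \{su-1-\ln u+\ell(u)\}.
\end{equation}
The function $su-1-\ln u$ has minimum $\ln s$ at $u=1/s$ and increases beyond that point. Hence the infimum can be restricted to $u\leq1/s$, and for any two such functions $\ell,\tilde\ell$,
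\begin{equation}\label{EqBasic}
\ln s\leq\Psi_\ell(s)\leq\ln s+\frac Cs,\qquad
|\Psi_\ell(s)-\Psi_{\tilde\ell}(s)|\leq\sup_{0\leq u\leq1/s}|\ell(u)-\tilde\ell(u)| .
\end{equation}

\begin{lemma}[Two averages]\label{LemTwo}
Let $\bs x_1,\dots,\bs x_K$ be independent standard vectors in $\mathbb C^n$, let $t_1,\dots,t_K\geq0$ and let $s>0$. Set
\[
D=\Big|s\Id_n+\frac1n\sum_kt_k\bs x_k\bs x_k^H\Big|,\qquad
\ell_{\bs t}(u)=\frac1n\sum_k\ln(1+t_ku),\qquad v=\Psi_{\ell_{\bs t}}(s).
\]
Then
\begin{equation}\label{EqTwo}
\E D\leq en\,e^{nv}\qquad\text{and}\qquad \E D^{-1}\leq\frac{en}{s}\,e^{-(n-1)v}.
\end{equation}
\end{lemma}
\begin{IEEEproof}See Appendix \ref{AppLemma}.\end{IEEEproof}

\subsection{Asymptotic Transmission Rate}

\begin{proposition}[Asymptotic rate; {\cite[Prop.~5]{PFLD}}]\label{PropMain}
In the regime of Def.~\ref{DefRegime}, suppose that $F_{\bs P_1}=F_{\bs A_1}$ and $F_{\bs A_2}$ converge weakly, almost surely, to distributions $F_1$ and $F_2$. With $p_j$ distributed as $F_j$, let
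\[
g(u)=\E\left[\frac{p_1}{1+p_1u/\alpha_{21}}\right],\qquad
h(u)=\E\left[\frac{p_2}{1+p_2u/\alpha_{22}}\right].
\]
Then $F_{\bs M_1}$ and $F_{\bs M}$ converge weakly, almost surely, to deterministic distributions. Their Stieltjes transforms satisfy, on $\mathbb C\setminus[0,\infty)$,
\begin{equation}\label{EqFixed}
G_{M_1}(z)=\frac{-1}{z-g(G_{M_1}(z))},\qquad
G_M(z)=\frac{-1}{z-g(G_M(z))-h(G_M(z))},
\end{equation}
and for $z<0$ each is the unique positive solution of its equation. Moreover, almost surely,
\begin{equation}\label{EqLimit}
\bar R_2\longrightarrow\bar R_{2,\infty}=\frac1{\ln2}\int_{\sigma_2^2}^{\infty}\big(G_{M_1}(-s)-G_M(-s)\big)\dd s .
\end{equation}
\end{proposition}
\begin{IEEEproof}See Appendix \ref{AppProp}.\end{IEEEproof}

The proof also evaluates the integral. With $\ell_j(u)=\alpha_{2j}\,\E\ln(1+p_ju/\alpha_{2j})$,
\begin{equation}\label{EqClosed}
\bar R_{2,\infty}=\frac{\Psi_{\ell_1+\ell_2}(\sigma_2^2)-\Psi_{\ell_1}(\sigma_2^2)}{\ln2}.
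\end{equation}

Two assumptions of \cite{PFLD} are not needed. The supports of $F_1$ and $F_2$ may be unbounded, because (\ref{EqPower}) supplies enough integrability. Also, $\bs P_2$ may depend on $\sigma_2^2$, which is held fixed. The uniqueness asserted in \cite{PFLD} has to be understood among positive solutions. For example, if $p_1=\alpha_{21}=1$ and $z=-s$, the first equation in (\ref{EqFixed}) reads $sG(1+G)=1$, which also has a negative root.

\section{Conclusions}\label{SecConc}

The asymptotic OIA rate follows from one Cauchy--Binet expansion, one Gaussian integral and Markov's inequality. The rest of the proof is calculus in one variable and standard facts about weak convergence. The method uses the Gaussian law of the channels, which is the model of \cite{PFLD}, and does not recover the universality of \cite{SB,Yaskov}. Like \cite{PFLD}, we do not treat the optimal secondary precoder, whose directions depend on $\bs H_{22}$.

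\appendices

\section{Proof of Lemma \ref{LemTwo}}\label{AppLemma}

Let $\phi(u)=su-1-\ln u+\ell_{\bs t}(u)$, so that $v=\inf\phi$ and
\[
e^{n\phi(u)}=e^{-n}u^{-n}e^{nsu}\prod_k(1+t_ku).
\]
Put $c_n=n!\,e^n/n^n$. Then $1\leq c_n\leq en$, since $e^n\geq n^n/n!$ and $\ln((n-1)!)\leq\int_1^n\ln x\dd x$.

\emph{The determinant.} Let $\bs Y$ have columns $\sqrt{t_k/n}\,\bs x_k$. Expanding in principal minors and applying the Cauchy--Binet formula gives
\[
D=\sum_{m=0}^ns^{n-m}\sum_{\#I=\#J=m}\big|\det\bs Y_{IJ}\big|^2 .
\]
The $m!$ terms of the Leibniz expansion of $\det\bs Y_{IJ}$ are orthogonal in $L^2$, so $\E|\det\bs Y_{IJ}|^2=m!\,n^{-m}\prod_{k\in J}t_k$. There are $\binom nm$ choices of $I$. Hence, for every $u>0$,
\[
\E D=\frac{n!}{(nu)^n}\sum_{m=0}^n\frac{(nsu)^{n-m}}{(n-m)!}\sum_{\#J=m}\ \prod_{k\in J}t_ku
\ \leq\ \frac{n!}{(nu)^n}\,e^{nsu}\prod_k(1+t_ku)=c_ne^{n\phi(u)},
\]
where we used $y^r/r!\leq e^y$ for $y\geq0$. Taking the infimum over $u$ proves the first bound.

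\emph{Its reciprocal.} For positive definite $\bs B$, we have $|\bs B|^{-1}=\pi^{-n}\int_{\mathbb C^n}e^{-\bs w^H\bs B\bs w}\dd\bs w$. For fixed $\bs w$, the variables $|\bs x_k^H\bs w|^2$ are independent and exponential with mean $\|\bs w\|^2$. By Tonelli's theorem, and then polar coordinates with $\|\bs w\|^2=nu$,
\begin{align*}
\E D^{-1}&=\pi^{-n}\int_{\mathbb C^n}\frac{e^{-s\|\bs w\|^2}}{\prod_k(1+t_k\|\bs w\|^2/n)}\dd\bs w\\
&=\frac{n^n}{(n-1)!}\int_0^\infty\frac{u^{n-1}e^{-nsu}}{\prod_k(1+t_ku)}\dd u
=\frac n{c_n}\int_0^\infty e^{-n\phi(u)}\,\frac{\mathrm du}{u}.
\end{align*}
Now $e^{-(n-1)\phi(u)}\leq e^{-(n-1)v}$ and $e^{-\phi(u)}/u\leq e^{1-su}$. The last integral is therefore at most $(e/s)\,e^{-(n-1)v}$, which proves the second bound. \hfill$\blacksquare$

\section{Proof of Proposition \ref{PropMain}}\label{AppProp}

The proof has four steps:
\begin{enumerate}
\item compare the log-determinant with a minimum;
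\item pass to the limit in the minimum;
\item identify the minimizer with the Stieltjes transform;
\item integrate.
\end{enumerate}
Steps 1--3 treat $\bs M$. Setting $\bs A_2=\bs 0$ in them gives the corresponding statements for $\bs M_1$. Write $\ell=\ell_1+\ell_2$, $\Psi=\Psi_\ell$ and $C=p_{1,\max}+p_{2,\max}$.

\medskip\noindent\textbf{Step 1: Compare the log-determinant with a minimum.}

Condition on $(\bs A_1,\bs A_2)$ and diagonalize $\bs A_j=\bs U_j\,\mathrm{diag}(a_{j,i})\,\bs U_j^H$ with $\bs U_j$ unitary. The columns of the two matrices $\sqrt{M_j}\,\bs H_{2j}\bs U_j$ are independent standard vectors $\bs x_k$, and
\[
\bs M=\frac1n\sum_kt_k\bs x_k\bs x_k^H,
\]
where the $t_k$ are the numbers $na_{j,i}/M_j$. By (\ref{EqPower}), $\sum_kt_k\leq Cn$.

Fix $s>0$ and put $v_n=\Psi_{\ell_{\bs t}}(s)$. By Lemma \ref{LemTwo} and Markov's inequality,
\[
n^{-3}e^{(n-1)v_n}\leq|s\Id_n+\bs M|\leq n^3e^{nv_n}
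\]
except with probability at most $e(1+1/s)n^{-2}$. This probability bound also holds unconditionally, and it is summable. The sequence $v_n$ is bounded by (\ref{EqBasic}). The Borel--Cantelli lemma therefore gives
\begin{equation}\label{EqStep1}
\frac1n\ln|s\Id_n+\bs M|-\Psi_{\ell_{\bs t}}(s)\longrightarrow0\quad\text{almost surely}.
\end{equation}

\medskip\noindent\textbf{Step 2: Pass to the limit in the minimum.}

Let $b_{j,n}(u)=\int\ln(1+pu)\dd F_{\bs A_j}(p)$, so that
\[
\ell_{\bs t}(u)=\sum_{j=1}^2\frac{M_j}{n}\,b_{j,n}\Big(\frac{nu}{M_j}\Big).
\]
The mean of $F_{\bs A_j}$ is at most $p_{j,\max}$, and $\ln(1+pu)=o(p)$ as $p\to\infty$. By uniform integrability, weak convergence gives $b_{j,n}(u)\to\E\ln(1+p_ju)$. Each $b_{j,n}$ is $p_{j,\max}$-Lipschitz, so the convergence is uniform on bounded intervals. Hence $\ell_{\bs t}\to\ell$ uniformly on bounded intervals, and $\ell$ is $C$-Lipschitz. By (\ref{EqBasic}) and (\ref{EqStep1}), for each $s>0$,
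\begin{equation}\label{EqStep2}
\int\ln(s+\lambda)\dd F_{\bs M}(\lambda)=\frac1n\ln|s\Id_n+\bs M|\longrightarrow\Psi(s)\quad\text{almost surely}.
\end{equation}
With (\ref{EqRate}), this already proves that $\bar R_2$ converges almost surely to the right-hand side of (\ref{EqClosed}).

\medskip\noindent\textbf{Step 3: Identify the minimizer with the Stieltjes transform.}

We have $\ell'=g+h$ on $(0,\infty)$. The derivative of the function minimized in (\ref{EqPsi}), multiplied by $u$, is
\[
su+u\,g(u)+u\,h(u)-1 .
\]
The functions $ug(u)$ and $uh(u)$ are continuous and nondecreasing, and lie between $0$ and $Cu$. So this expression increases strictly from $-1$ to $+\infty$. Its only zero $u(s)$ is the minimizer, and is the unique positive solution of
\begin{equation}\label{EqU}
u=\frac1{s+g(u)+h(u)}.
\end{equation}

Fix an outcome for which (\ref{EqStep2}) holds for all rational $s>0$. The case $s=1$ shows that the distributions $F_{\bs M}$ are tight. Let $F$ be any subsequential weak limit, and let $G$ be its Stieltjes transform. The function $\lambda\mapsto\ln\frac{r+\lambda}{s+\lambda}$ is bounded and continuous on $[0,\infty)$, so
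\[
\Psi(r)-\Psi(s)=\int\ln\frac{r+\lambda}{s+\lambda}\dd F(\lambda)
\]
for rational $r,s>0$. This extends to all $r,s>0$, because $\Psi$ is a finite infimum of affine functions and hence is concave and continuous. Differentiating in $r$ shows that $\Psi$ is differentiable, with $\Psi'(s)=G(-s)$.

On the other hand, by (\ref{EqPsi}), the line $r\mapsto ru(s)-1-\ln u(s)+\ell(u(s))$ lies above $\Psi$ and touches it at $r=s$. Its slope is $u(s)$. Therefore
\begin{equation}\label{EqStep3}
G(-s)=\Psi'(s)=u(s),\qquad s>0 .
\end{equation}
A distribution on $[0,\infty)$ is determined by its Stieltjes transform on the negative axis. Thus $F$ depends neither on the subsequence nor on the outcome, and $F_{\bs M}\to F$ almost surely.

Equations (\ref{EqU}) and (\ref{EqStep3}) give (\ref{EqFixed}) for $z<0$. Finally, $G$ maps $\mathbb C\setminus[0,\infty)$ analytically into $\mathbb C\setminus(-\infty,0]$, where $g$ and $h$ are analytic. The identity $G(z)\big(g(G(z))+h(G(z))-z\big)=1$ therefore extends from the negative axis to all of $\mathbb C\setminus[0,\infty)$.

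\medskip\noindent\textbf{Step 4: Integrate.}

By (\ref{EqStep3}), the function $\Psi_{\ell_1+\ell_2}(s)-\Psi_{\ell_1}(s)$ has derivative $G_M(-s)-G_{M_1}(-s)$. By (\ref{EqBasic}), it tends to $0$ as $s\to\infty$. Integrating over $[\sigma_2^2,\infty)$ turns (\ref{EqClosed}) into (\ref{EqLimit}). \hfill$\blacksquare$

\section{Power Allocations That Depend on the Channels}\label{AppAdapt}

Suppose now that only the precoders $(\bs V_1,\bs V_2)$ are independent of $(\bs H_{21},\bs H_{22})$, while the diagonal matrices $\bs P_j$ are arbitrary subject to (\ref{EqPower}). We show that Proposition \ref{PropMain} still holds. For this extension we use Gaussian concentration \cite[Thm.~5.6]{BLM}: if $f$ is $L$-Lipschitz and $\bs Z$ has independent real $\mathcal N(0,1/2)$ coordinates, then
\[
\mathbb P\big(|f(\bs Z)-\E f(\bs Z)|>r\big)\leq2e^{-r^2/L^2}.
\]

Given the precoders, the $K=O(n)$ columns $\bs x_k$ of $\bs X=(\sqrt{M_1}\,\bs H_{21}\bs V_1,\ \sqrt{M_2}\,\bs H_{22}\bs V_2)$ are independent standard vectors. We have $\bs M=\frac1n\sum_kt_k\bs x_k\bs x_k^H$, where the $t_k$ are the diagonal entries of the matrices $n\bs P_j/M_j$. Thus $\bs t$ lies in $\mathcal T=\{\bs t\geq0:\sum_kt_k\leq Cn\}$. Steps 2--4 do not use independence, so it suffices to prove (\ref{EqStep1}) uniformly over $\mathcal T$.

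Fix $s>0$. For deterministic $\bs t\in\mathcal T$, put $\bs B=s\Id_n+\frac1n\sum_kt_k\bs x_k\bs x_k^H$ and $f_{\bs t}(\bs X)=\ln|\bs B|$. Jensen's inequality, (\ref{EqTwo}) and (\ref{EqBasic}) give
\[
\E f_{\bs t}=n\Psi_{\ell_{\bs t}}(s)+O(\ln n),
\]
uniformly in $\bs t$. The gradient of $f_{\bs t}$ in $\bs x_k$ is $(2t_k/n)\bs B^{-1}\bs x_k$. Since $\bs B\succeq s\Id_n$ and $\bs B\succeq(t_k/n)\bs x_k\bs x_k^H$, its squared norm is at most $4t_k/(ns)$. Hence $f_{\bs t}$ is Lipschitz with $L^2=4C/s$.

The grid $\mathcal T\cap n^{-3}\mathbb Z^K$ has $e^{O(n\ln n)}$ points. By a union bound with $r=n^{3/4}$, outside an event of summable probability we have $f_{\bs t}=n\Psi_{\ell_{\bs t}}(s)+O(n^{3/4})$ at every grid point. Rounding any $\bs t\in\mathcal T$ down to the grid changes $f_{\bs t}$ by at most $\sum_k\|\bs x_k\|^2/(sn^4)$, and changes $n\Psi_{\ell_{\bs t}}(s)$ by at most $K/(sn^3)$. By Markov's inequality, $\sum_k\|\bs x_k\|^2\leq n^4$ except with probability $O(n^{-2})$. The Borel--Cantelli lemma gives the required uniform convergence. \hfill$\blacksquare$

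The restriction on the precoder cannot be dropped. If $M_2\geq2(N_1+N_2)$ and the basis $\bs V_2$ may depend on $\bs H_{22}$, then $\lfloor M_2/2\rfloor$ of its columns can be placed in the null space of $\bs H_{22}$. Giving power $p_{2,\max}$ to each of these columns and none to the others yields $\bar R_2=0$, whereas (\ref{EqClosed}) is positive.

\end{document}
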